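\documentclass[a4paper, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage[hidelinks]{hyperref}
\usepackage[top=30mm, bottom=30mm, left=25mm, right=25mm]{geometry}

\let\hat\widehat
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mrm}[1]{\mathrm{#1}}
\newcommand{\bun}{\mrm{Bun}}
\newcommand{\Def}{\mrm{Def}}
\newcommand{\Aut}{\mrm{Aut}}
\newcommand{\pt}{\mrm{pt}}
\newcommand{\mmid}{{\,|\,}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{subsection}

\title[Subregular slices in every degree and characteristic]{Subregular slices for principal bundles on an elliptic curve in every degree and characteristic}
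\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a simply connected simple group $G$, Davis constructed slices through the subregular unstable $G$-bundles on an elliptic curve and identified their unstable loci. He proved that, in characteristic different from $2$ and $3$, the slices are miniversal weighted deformations of these surfaces. We remove the restriction on the characteristic, and we extend the theory to all simple groups and to bundles of every degree. The unstable surface is always a cone over the elliptic curve or is obtained by gluing the zero section of a line bundle, and the base of its deformation always embeds in the miniversal base. When the degree generates $\pi_1(G)$, as one may assume, the deformation is miniversal if and only if $G$ is simply connected, of type $A$, or $PSp_{2l}$ with $l$ odd. In general, miniversality cannot be restored by imposing symmetries.
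\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A theorem of E. Brieskorn \cite{Br70} and P. Slodowy \cite{Sl80} describes the adjoint quotient map of a simple Lie algebra near a subregular nilpotent element. On a transversal slice, the zero fibre is a surface with a du Val singularity, and the map is its miniversal deformation. Outside types $ADE$, miniversality holds among the deformations that respect a finite symmetry group.

In the elliptic analogue, the Lie algebra is replaced by the stack of principal $G$-bundles on an elliptic curve $E$, and the nilpotent cone by the locus of unstable bundles. R. Friedman and J. Morgan \cite{FM00} found the analogue of the Kostant section. S. Helmke and P. Slodowy \cite{HS01, HS04} classified subregular unstable bundles and announced the singularities in types $ADE$, and I. Grojnowski and N. Shepherd-Barron \cite{GSB} treated $D_5$, $E_6$, $E_7$ and $E_8$ in detail. The most complete results are those of D. Davis \cite{Da20}. For every simply connected $G$, he constructs subregular slices and computes their log resolutions. From this he deduces a description of the unstable surfaces, and proves that their deformations are miniversal among those with suitable weights \cite[Theorem 1.0.6]{Da20}. That theorem assumes that the characteristic is not $2$ or $3$. Its detailed form \cite[Theorem 4.2.9]{Da20} admits these characteristics in some types only.

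The aim of this paper is to determine what is true with no hypothesis on either the characteristic or the fundamental group. Let $E$ be an elliptic curve over an algebraically closed field $k$ of any characteristic $p \geq 0$, let $G$ be a simple group, and let $c \in \pi_1(G)$. We write $\bun_G$ for the stack of $G$-bundles of degree $c$ on $E$, rigidified with respect to the centre $Z(G)$. As in \cite{FM00}, \emph{we assume that $c$ generates $\pi_1(G)$}. This loses nothing: passing to the cover of $G$ with fundamental group $\langle c \rangle$ replaces $\bun_G$ by a torsor over it under a finite group scheme.

Let $r$ be the dimension of the moduli space of semistable bundles of degree $c$. There is an affine space $\mb{A}$ of dimension $r + 1$, with a $\mb{G}_m$-action of positive weights, and a \emph{coarse quotient map}
\[ \chi \colon \bun_G \longrightarrow \mb{A}/\mb{G}_m \]
whose zero fibre is the unstable locus (Proposition \ref{prop:chi}). For simply connected $G$ this is the map of \cite{Da19}. An unstable bundle is \emph{subregular} if its automorphism group has dimension $r + 4$. Our first result provides slices through such bundles. In the statement, $E$ acts on $\bun_G$ by translations.

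\begin{thm} \label{thm:slices}
Let $\mu$ be the Harder-Narasimhan class of a subregular unstable bundle, let $L$ be its Levi subgroup, and let $H = Z(L)/Z(G)$. There exist a smooth stack $Z$ of dimension $r + 3$ with an $H$-action, a morphism $Z/H \to \bun_G$, and a lift $\chi_Z \colon Z \to \mb{A}$ of $\chi$, equivariant for a character $\lambda \colon H \to \mb{G}_m$, with the following properties.
\begin{enumerate}[(1)]
\item The morphism $Z \to \bun_G/E$ is flat, and it is smooth if $p \neq 2, 3$.
\item The stack $Z$ is an affine space bundle over its fixed locus $Z_0$, which is a point, $E$, $\mb{P}^1$ or the weighted projective stack $\mb{P}(1, 2)$.
\item The subregular unstable points of $Z$ are the points of $Z_0$, and every subregular bundle of class $\mu$ is a translate of one of them.
\end{enumerate}
\end{thm}

For simply connected $G$, our construction includes the slices of \cite{Da20}. The second result says that every unstable surface is of one of the three forms found there.

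\begin{thm} \label{thm:singularities}
The morphism $\chi_Z$ is flat, and the surface $X = \chi_Z^{-1}(0)$ is as follows.
\begin{enumerate}[(1)]
\item If $Z_0$ is a point, then $X$ is the cone obtained from a line bundle $N$ of negative degree on $E$ by contracting the zero section.
\item If $Z_0 = E$, then $X$ is the union of two line bundles $N_1$ and $N_2$ on $E$, meeting transversally along their zero sections. In this case we write $\deg N = \deg N_1 + \deg N_2$.
\item If $Z_0$ is $\mb{P}^1$ or $\mb{P}(1, 2)$, then there are a morphism $\pi \colon E \to Z_0$ of degree $2$ and a line bundle $N$ on $E$ such that
\[ X = \spec_{Z_0}\Big(\mc{O}_{Z_0} \oplus \bigoplus_{a > 0} \pi_* N^{-a}\Big). \]
\end{enumerate}
The degree of $N$ is given in Table \ref{tab:main}.
\end{thm}

We consider $H$-equivariant deformations of $X$ whose base has weights in $\mb{Z}_{>0}\lambda$, as in \cite[Definition 4.2.1]{Da20}. Let $\Def$ be the base of a miniversal one, and let $\kappa \colon \mb{A} \to \Def$ be an equivariant morphism classifying $\chi_Z$. The following is our main result.

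\begin{thm} \label{thm:deformations}
In every characteristic, $\Def$ is an affine space with the weights given in Table \ref{tab:main}, and $\kappa$ is a closed immersion. The deformation $\chi_Z$ is miniversal if $G$ is simply connected, of type $A$, or $PSp_{2l}$ with $l$ odd. In all other cases it is not versal.
\end{thm}

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.2}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{l|c|l|c|c|l|c|c|l}
$G$ & $r$ & $\mb{A}$ & $t(\mu)$ & $Z_0$ & $Z$ & $\lambda$ & $\deg N$ & $\Def$ \\ \hline
type $A$ & $\geq 1$ & $1^{r+1}$ & $i, i+n$ & $E$ & $\ast$ & $(1,1)$ & $r+1$ & $=$ \\
type $A$ & $1$ & $1^2$ & $i$ & $\pt$ & $1^4$ & $2$ & $-4$ & $=$ \\
type $A$ & $0$ & $1^1$ & $i$ & $\mb{P}^1$ & $1^2$ & $2$ & $-4$ & $=$ \\
type $A$ & $0$ & $1^1$ & $i$ & $\pt$ & $1^3$ & $3$ & $-3$ & $=$ \\ \hline
$Spin_{2l+1}$, $l \geq 3$ & $l$ & $1^32^{l-2}$ & $l-2$ & $\mb{P}(1,2)$ & $1^52^{l-3}$ & $1$ & $l-6$ & $=$ \\
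$Spin_7$ & $3$ & $1^32^1$ & $3$ & $\pt$ & $1^22^4$ & $2$ & $-2$ & $=$ \\
$Sp_{2l}$, $l \geq 2$ & $l$ & $1^{l+1}$ & $l-1$ & $\mb{P}^1$ & $1^22^l$ & $2$ & $l-4$ & $=$ \\
$Spin_{2l}$, $l \geq 4$ & $l$ & $1^42^{l-3}$ & $l-3$ & $\mb{P}^1$ & $1^62^{l-4}$ & $1$ & $l-8$ & $=$ \\
$Spin_{10}$ & $5$ & $1^42^2$ & $5$ & $\pt$ & $1^8$ & $1$ & $-4$ & $=$ \\
$E_6^{sc}$ & $6$ & $1^32^33^1$ & $5$ & $\pt$ & $1^62^3$ & $1$ & $-3$ & $=$ \\
$E_7^{sc}$ & $7$ & $1^22^33^24^1$ & $5$ & $\pt$ & $1^42^43^2$ & $1$ & $-2$ & $=$ \\
$E_8$ & $8$ & $1^12^23^24^25^16^1$ & $5$ & $\pt$ & $1^22^33^34^25^1$ & $1$ & $-1$ & $=$ \\
$F_4$ & $4$ & $1^22^23^1$ & $3$ & $\pt$ & $1^12^33^14^2$ & $2$ & $-1$ & $=$ \\
$G_2$ & $2$ & $1^22^1$ & $1$ & $\pt$ & $1^12^13^3$ & $3$ & $-1$ & $=$ \\ \hline
$SO_{2l+1}$, $l = r+1$ & $\geq 1$ & $1^12^r$ & $l-1$ & $\mb{P}^1$ & $1^32^{r-1}$ & $1$ & $4r-8$ & $1^42^{4r-3}$ \\
$PSp_{2l}$, $l = 2r+1$ & $\geq 1$ & $1^{r+1}$ & $l-2$ & $\mb{P}(1,2)$ & $1^22^r$ & $2$ & $r-3$ & $=$ \\
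$PSp_{2l}$, $l = 2r$ & $\geq 2$ & $1^12^r$ & $l-3$ & $\mb{P}^1$ & $1^32^{r-1}$ & $1$ & $r-5$ & $1^42^r$ \\
$PSp_8$ & $2$ & $1^12^2$ & $4$ & $\pt$ & $1^5$ & $1$ & $-4$ & $1^42^2$ \\
$SO_{2l}$, $l = r+2$ & $\geq 2$ & $1^{r+1}$ & $l-1, l$ & $E$ & $\ast$ & $(1,1)$ & $2r$ & $1^{2r}$ \\
$HSpin_{2l}$, $l = 2r$ & $\geq 3$ & $1^32^{r-2}$ & $l-5$ & $\mb{P}^1$ & $1^52^{r-3}$ & $1$ & $r-7$ & $1^42^{r-2}$ \\
$HSpin_{12}$ & $3$ & $1^32^1$ & $6$ & $\mb{P}^1$ & $1^5$ & $1$ & $-4$ & $1^42^1$ \\
$HSpin_{16}$ & $4$ & $1^32^2$ & $8$ & $\pt$ & $1^7$ & $1$ & $-4$ & $1^42^2$ \\
$PSO_{2l}$, $l = 2r+3$ & $\geq 1$ & $1^{r+1}$ & $l-2$ & $\mb{P}^1$ & $1^22^r$ & $2$ & $4r-4$ & $1^{4r+1}$ \\
$E_6^{ad}$ & $2$ & $1^22^1$ & $1$ & $\mb{P}^1$ & $1^4$ & $1$ & $-4$ & $1^42^1$ \\
$E_7^{ad}$ & $4$ & $1^22^23^1$ & $2$ & $\pt$ & $1^52^2$ & $1$ & $-3$ & $1^32^33^1$
\end{tabular}
\vspace{1ex}
\caption{Subregular classes up to diagram automorphisms. The symbol $a^b$ means weight $a$ with multiplicity $b$, and $\ast$ stands for $(1,0)^1(0,1)^1(1,1)^r$. Column $Z$ gives the weights on the fibres of $Z \to Z_0$. The weights of $\mb{A}$ and $\Def$ are in units of $\lambda$, and $=$ means that they agree. The integer $n$ is the order of $c$, and $t(\mu)$ is the set of nodes not in $L$.}
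\label{tab:main}
\end{table}

\begin{rmk}
By analogy with \cite{Sl80}, one might hope that $\chi_Z$ is always miniversal among the deformations preserving some group of symmetries. Proposition \ref{prop:symmetries} shows that this is false.
\end{rmk}

\begin{rmk}
Davis observed that the simply connected slices are linked by a folding different from the classical one \cite[Remark 1.0.8]{Da20}. The classical pairs occur in nonzero degree. For $SO_{2l}$, the half-spin series $HSpin_{2l}$, $E_6^{ad}$ and $E_7^{ad}$, the weights of $(\mb{A}, \Def)$ are those of the simply connected groups of types $(C_r, A_{2r-1})$, $(B_r, D_{r+1})$, $(G_2, D_4)$ and $(F_4, E_6)$ respectively.
\end{rmk}

\begin{rmk}
We claim no novelty for the classification of bundles in \S\ref{subsection:classification}; over $\mb{C}$, see \cite[\S\S 5--6]{HS01}. The construction of slices by parabolic induction is due to \cite{FM00, HS01, Da20}. From \cite[\S 4.2]{Da20} we also take the plan of proving that $\kappa$ is finite and then comparing weights. Our proofs differ from those of \cite{Da20} in that they make no use of the log resolution over the unstable locus. We identify $X$ from its canonical bundle, and our finiteness arguments do not need $\chi_Z$ to have a resolution with smooth fibres. We do not compute log resolutions for $c \neq 0$.
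\end{rmk}

\subsection{Plan of the paper}

In \S\ref{section:slices} we classify the subregular bundles, construct $\chi$, and prove Theorem \ref{thm:slices}. Theorem \ref{thm:singularities} is proved in \S\ref{section:singularities}, as Propositions \ref{prop:surface} and \ref{prop:degrees}. In \S\ref{section:deformations} we compute $\Def$, show that $\kappa$ is finite, and deduce Theorem \ref{thm:deformations}.

\subsection{Notation and conventions}

Quotients by group actions are stack quotients. Fix a maximal torus and Borel subgroup $T \subseteq B \subseteq G$. The simple roots $\alpha_1, \ldots, \alpha_l$ are numbered as in Bourbaki, and $\varpi_j$ and $\varpi_j^\vee$ are the fundamental weights and coweights. In contrast with \cite{Da20}, the roots of $B$ are the positive ones. The \emph{type} of a standard parabolic or Levi subgroup is the set of nodes deleted from the Dynkin diagram.

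Let $n$ be the order of $c$, and let $\epsilon_j \in (0, 1]$ be congruent to $\langle \varpi_j, c \rangle$ modulo $\mb{Z}$. For $\mu \in \mb{X}_*(T)_\mb{Q}$, set
\[ \mu_j = \langle \varpi_j, \mu \rangle, \quad t(\mu) = \{ j \mid \langle \alpha_j, \mu \rangle \neq 0\}, \quad J(\mu) = \{ j \mid \mu_j \in \epsilon_j + \mb{Z}\}, \quad e(\mu) = |J(\mu)|. \]
Then $r = e(0)$. A \emph{Harder-Narasimhan class} is a nonzero dominant $\mu$ with $t(\mu) \subseteq J(\mu)$. For such a class, $P$ and $L$ denote the standard parabolic and Levi subgroups of type $t(\mu)$, and $P^-$ the opposite parabolic. We identify $H = Z(L)/Z(G)$ with $\mb{G}_m^{t(\mu)}$ by the cocharacters $-\varpi_i^\vee$.

Stacks of bundles under subgroups of $G$ are always rigidified by $Z(G)$ and taken over the degree $c$. If $M$ is a standard Levi subgroup of type $t$, the components $\bun_M^\mu$ are indexed by their \emph{slopes}, which are the vectors $\mu$ with $t(\mu) \subseteq t \subseteq J(\mu)$. We write $Y_M^\mu \cong E^{|t|}$ for the corresponding coarse moduli space of $M/[M, M]$-bundles, and call $\bun_M^\mu \to Y_M^\mu$ the \emph{determinant}. For a parabolic subgroup, the superscript $ss$ means that the associated Levi bundle is semistable. We write $\xi(V)$ for the vector bundle associated to a principal bundle $\xi$ and a representation $V$, and $\mc{D}_M$ for the line bundle $\det R\Gamma(E, \ad \xi)^{-1}$ on $\bun_M$.

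Finally, $\hat{G}$ is the central extension of $G$ by $\mb{G}_m$ with cocharacter lattice
\[ \{(\gamma, a) \in \mb{X}_*(T) \oplus \mb{Z} \mid \gamma \text{ has class } ac \text{ in } \pi_1(G)\}, \]
and hats denote preimages of subgroups. The derived group of $\hat{G}$ is simply connected, and $G$-bundles of degree $c$ lift to $\hat{G}$-bundles with $a = 1$.

\section{Subregular slices} \label{section:slices}

In this section we prove Theorem \ref{thm:slices}. We collect facts on semistable bundles in \S\ref{subsection:semistable}, list the subregular classes in \S\ref{subsection:classification}, construct $\chi$ in \S\ref{subsection:chi}, and build the slices in \S\ref{subsection:existence}.

\subsection{Semistable bundles} \label{subsection:semistable}

Semistable bundles on $E$ remain semistable under Frobenius pullback \cite{Su99}. By \cite{RR84}, it follows that $\xi_L(V)$ is semistable whenever $\xi_L$ is semistable and $Z(L)^\circ$ acts on $V$ through one character. Harder-Narasimhan theory therefore has the same form in all characteristics (cf.\ \cite[\S\S 1--2]{HS01}, \cite[\S 2.3]{Da19}). The unstable locus is stratified by the locally closed substacks $\bun_P^{ss, \mu}$, of codimension $\langle 2\rho, \mu \rangle$. A bundle $\xi$ in this stratum is induced from a semistable $L$-bundle $\xi_L$, and
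\begin{equation} \label{eq:aut}
\dim \Aut(\xi) = \langle 2\rho, \mu \rangle + \dim \Aut(\xi_L).
\end{equation}

We also need the fact that a semistable bundle $\xi$ under a semisimple group is isomorphic to all its translates. Indeed, the pullback of $\xi$ under addition $E \times E \to E$ has numerically flat associated bundles, so it comes from a homomorphism out of the $S$-fundamental group scheme of $E \times E$. This group is $\pi_1^S(E) \times \pi_1^S(E)$ by \cite{La12}, so the restriction to $\{x\} \times E$ does not depend on $x$.

\begin{lem} \label{lem:atiyah}
Let $M$ be a standard Levi subgroup and $\mu$ a slope for $M$ such that $M$ has type $J(\mu)$.
\begin{enumerate}[(1)]
\item Each component of the Dynkin diagram of $M$ has type $A_{a-1}$ for some $a$, and the fractional parts of the numbers $\mu_j - \epsilon_j$ on it are $1/a, \ldots, (a-1)/a$ in some order.
\item The determinant $\bun_M^{ss, \mu} \to Y_M^\mu$ is a gerbe. Its automorphism groups contain $Z(M)/Z(G)$ with finite quotient, and equal $Z(M)/Z(G)$ if $[M, M]$ is simply connected.
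\end{enumerate}
\end{lem}
\begin{proof}
The sum of the $(\mu_j - \epsilon_j)\alpha_j^\vee$ over a component is a coweight of that component with no integral coordinate. The inverse Cartan matrices show that this happens only in type $A$, for a generator of the coweight lattice modulo coroots. This gives (1). If $[M, M]$ is simply connected, the stack of $M$-bundles with a given $M/[M, M]$-bundle is therefore a product of stacks of vector bundles with coprime rank and degree and fixed determinant. In this case (2) is Atiyah's theorem \cite{At57}. In general, apply this to $\hat{M}$ and divide by the action of $\bun_{\mb{G}_m}^0$.
\end{proof}

Now let $\mu$ be a Harder-Narasimhan class, or let $\mu = 0$ and $L = G$. Let $M \subseteq L$ be the standard Levi subgroup of type $J(\mu)$, and let $R \subseteq L$ be the standard parabolic with Levi factor $M$. We have morphisms
\begin{equation} \label{eq:springer}
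\bun_L^{ss, \mu} \overset{\psi}\longleftarrow \bun_R^{ss, \mu} \longrightarrow Y_M^\mu.
\end{equation}
By a theorem of D. Fr\u{a}\c{t}il\u{a} (\cite{Fr16}, and \cite{Fr21} for $p > 0$), the representable morphism $\psi$ is proper and surjective. By Lemma \ref{lem:atiyah}, the second morphism is smooth, and its fibres $\mc{F}_y$ are irreducible of dimension $-e(\mu)$. Every point of $\mc{F}_y$ specialises to the bundle induced from the semistable $M$-bundle $\xi_y$ with determinant $y$. For general $y$ the bundle $\xi_y(\mf{l}/\mf{m})$ has no cohomology. Near such a $y$ we have $\bun_R^{ss, \mu} = \bun_M^{ss, \mu}$, and $\psi$ is \'etale.

Lifting to some $\mc{F}_y$ shows that $\dim \Aut(\xi_L) \geq e(\mu)$ for all $\xi_L \in \bun_L^{ss, \mu}$. We call $\xi_L$ \emph{regular} if equality holds.

\begin{lem} \label{lem:regular}
Let $F$ be a nonempty proper stack with a flat morphism to $\bun_L^{ss, \mu}/E$. Then the image of $F$ contains every regular bundle, and its complement has codimension at least $2$.
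\end{lem}
\begin{proof}
The pullback of $F$ to $\bun_R^{ss, \mu}$ is nonempty and proper, and it is flat over $Y_M^\mu$. So it surjects onto $Y_M^\mu$, and its open image $U \subseteq \bun_R^{ss, \mu}$ is dense in every $\mc{F}_y$. A lift of a regular bundle has automorphism group of dimension at most $e(\mu)$. It is therefore dense in its fibre $\mc{F}_y$, and lies in $U$. The complement of $U$ contains no fibre and misses the general fibre, so it has dimension at most $-2$. The same holds for its image under $\psi$, while $\dim \bun_L = 0$.
\end{proof}

\subsection{Subregular unstable bundles} \label{subsection:classification}

Define the \emph{height} of a Harder-Narasimhan class by
\[ h(\mu) = \#\{(j, s) \mid s \in \epsilon_j + \mb{Z},\; 0 < s \leq \mu_j\}. \]
All the $\mu_j$ are positive, so $1 \leq |t(\mu)| \leq e(\mu) \leq h(\mu)$. The identity in the next lemma is a form of the length formula for Newton polygons of C.-L. Chai \cite{Ch00}.

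\begin{lem} \label{lem:height}
We have $\langle 2\rho, \mu \rangle + e(\mu) = r + 2h(\mu)$. An unstable bundle of class $\mu$ is subregular if and only if $h(\mu) = 2$ and $\xi_L$ is regular.
\end{lem}
\begin{proof}
By Lemma \ref{lem:atiyah}, the fractional parts of the $\mu_j - \epsilon_j$ add up to $(l - e(\mu))/2$. For $\mu = 0$ this says that $\sum_j (1 - \epsilon_j) = (l - r)/2$. Hence
\[ h(\mu) = \sum_j (\lfloor \mu_j - \epsilon_j \rfloor + 1) = \langle \rho, \mu \rangle + \frac{l - r}{2} - \frac{l - e(\mu)}{2}. \]
By \eqref{eq:aut}, we get $\dim \Aut(\xi) \geq r + 2h(\mu)$, with equality exactly when $\xi_L$ is regular. If $h(\mu) = 1$, then $J(\mu) = t(\mu)$ and every $\xi_L$ is regular. The second claim follows.
\end{proof}

\begin{defn}
A class of height $2$ is of \emph{kind I} if $e(\mu) = 1$, of \emph{kind II} if $|t(\mu)| = 2$, and of \emph{kind III} if $|t(\mu)| = 1$ and $e(\mu) = 2$.
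\end{defn}

The three kinds will correspond to the three cases of Theorem \ref{thm:singularities}. Write $\nu^j$ for the multiple of $\varpi_j^\vee$ whose $j$th coordinate is $\epsilon_j$.

\begin{prop} \label{prop:classification}
\begin{enumerate}[(1)]
\item Every class of height $1$ is of the form $\nu^j$ with $\epsilon_j = 1/n$. There is just one, unless $G = SO_{2l}$ or $G$ has type $A$ and $r > 0$.
\item If $h(\mu) = 2$ and $\mu_j \geq \epsilon_j$, then either $\mu = \nu^j$ or $h(\nu^j) = 1$.
\item Up to diagram automorphisms, every class of height $2$ appears in Table \ref{tab:main}. It satisfies $\mu_i = \epsilon_i$ for all $i \in t(\mu)$, unless $G$ has type $A_1$.
\end{enumerate}
\end{prop}
\begin{proof}
For (2), the vector $\mu - (\mu_j/\epsilon_j)\nu^j$ is a dominant rational coweight of the diagram with node $j$ removed. Its coordinates are thus nonnegative, and positive on $t(\mu) \setminus \{j\}$. So if $\mu \neq \nu^j$, then $h(\nu^j) < h(\mu)$.

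By Lemma \ref{lem:height}, height $1$ means codimension $r + 1$. Height $2$ means either codimension $r + 2$, or codimension $r + 3$ and $e(\mu) = 1$. By (2), a class of height $2$ is of one of three forms: $\nu^i$; or $(1 + 1/\epsilon_i)\nu^i$ with $h(\nu^i) = 1$; or of type $\{i, j\}$ with $\mu_i = \epsilon_i$, $\mu_j = \epsilon_j$ and $h(\nu^i) = h(\nu^j) = 1$.

In type $A$, lift to vector bundles with rank and degree $(r + 1)v$, where $v \in \mb{Z}^2$ is primitive of rank $n$. Classes are Harder-Narasimhan polygons, and $h$ counts the lattice points above the chord and on or below the polygon. A polygon with one vertex $u$, of rank $i$, has codimension $m(r + 1)$, where $m = \det(v, u) = n\mu_i$. So height $1$ means $m = 1$, and height $2$ forces $(r, m) \in \{(1, 2), (0, 2), (0, 3)\}$. If a polygon of height $2$ has two vertices, then both have $m = 1$ and they differ by $v$.

For the other simply connected groups, the list is that of \cite[Theorems 5.1 and 5.12]{HS01}; see \cite[Theorem 2.1.2]{Da20}. For the remaining groups, the data are as follows.
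\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l|c}
G & (\epsilon_j) & \langle 2\rho, \nu^j \rangle & \text{height } 1 \\ \hline
SO_{2l+1} & (1, \ldots, 1, \frac12) & 2l - j & l \\
PSp_{2l} & (\frac12, 1, \frac12, 1, \ldots) & \epsilon_j(2l + 1 - j) & \text{last odd } j \\
SO_{2l} & (1, \ldots, 1, \frac12, \frac12) & \epsilon_j b_j & l - 1,\, l \\
HSpin_{2l} & (\frac12, 1, \ldots, \frac12, 1, 1, \frac12) & \epsilon_j b_j & l - 3 \\
PSO_{2l} & (\frac12, 1, \ldots, 1, \frac12, \frac34, \frac14) & \epsilon_j b_j & l \\
E_6^{ad} & (\frac13, 1, \frac23, 1, \frac13, \frac23) & (4, 11, 6, 7, 3, 8) & 5 \\
E_7^{ad} & (1, \frac12, 1, 1, \frac12, 1, \frac12) & (17, 7, 11, 8, 5, 13, 9) & 5
\end{array}
\]
Here $b_j = 2l - 1 - j$ for $j \leq l - 2$, and $b_{l-1} = b_l = 2l - 2$. In these cases $r \geq 1$, so the second form, which has codimension at least $3(r + 1)$, does not occur. The third form occurs only for $SO_{2l}$. The $\nu^i$ of codimension $r + 2$ give the rows of Table \ref{tab:main} with $Z_0$ a rational curve. Those of codimension $r + 3$ have $e(\nu^i) = 3$, apart from the last node for $PSp_8$ and $HSpin_{16}$ and node $2$ for $E_7^{ad}$, where $e(\nu^i) = 1$.
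\end{proof}

\subsection{Parabolic induction and the coarse quotient map} \label{subsection:chi}

Let $\mu$ be a Harder-Narasimhan class. The morphism $\bun_{P^-}^{ss, \mu} \to \bun_G$ is smooth, since $\mf{g}/\mf{p}^-$ has positive slopes. Given $Z_0 \to \bun_L^{ss, \mu}$, set
\[ \mrm{Ind}_L^G(Z_0) = Z_0 \times_{\bun_L} \bun_{P^-}. \]
This is an affine space bundle over $Z_0$ with a fibrewise $H$-action whose fixed locus is $Z_0$, and its map to $\bun_G$ is $H$-invariant. See \cite[\S 4]{FM00} and \cite[\S 4.1]{Da19}; the argument uses only the filtration of the unipotent radical of $P^-$ by vector groups. If $\mf{g} = \bigoplus_\beta \mf{g}_\beta$ is the grading by the coefficients of the $\alpha_i$, $i \in t(\mu)$, then the normal bundle of $Z_0$ is $\bigoplus_{\beta > 0} \mc{E}_\beta$. Here $\mc{E}_\beta$ has fibres $H^1(E, \xi_L(\mf{g}_{-\beta}))$, weight $\beta$, and rank
\begin{equation} \label{eq:ranks}
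n_\beta = \langle \beta, \mu \rangle \dim \mf{g}_\beta.
\end{equation}

Suppose that $\nu = \nu^j$ has height $1$. Since $\epsilon_j = 1/n$, the corresponding degree generates $\pi_1(L) \cong \mb{Z}$. So $[L, L]$ is simply connected, and $E$ acts simply transitively on $Y_L^\nu \cong \mrm{Pic}^1(E)$. By Lemma \ref{lem:atiyah}, $\bun_L^{ss, \nu}/E \cong B\mb{G}_m$. We obtain a smooth morphism
\[ s_\nu \colon \mb{A}_\nu/\mb{G}_m = \bun_{P^-}^{ss, \nu}/E \longrightarrow \bun_G/E, \]
where $\mb{A}_\nu = \mrm{Ind}_L^G(\pt)$ has dimension $r + 1$. The unstable locus has codimension $r + 1$, so it meets $\mb{A}_\nu$ only at the origin.

Formula \eqref{eq:ranks} gives the columns $\mb{A}$ and $Z$ of Table \ref{tab:main}. For example, for the nodes $5$ and $1$ of $E_6^{ad}$ and $5$ and $2$ of $E_7^{ad}$, the dimensions of $\mf{g}_1, \mf{g}_2, \ldots$ are $(20, 5)$, $(16)$, $(30, 15, 5)$, $(35, 7)$, and $\langle \alpha_i, \nu^i \rangle$ is $\frac{1}{10}$, $\frac14$, $\frac{1}{15}$, $\frac17$. The weights $g_0, \ldots, g_r$ of $\mb{A}_\nu$ do not depend on $\nu$, and we may take $g_0 = 1$. Put $g = \sum_a g_a$.

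We use the main theorem of \cite{FM00}: \emph{over $\mb{C}$, for a minimally unstable class $\nu$, the weighted projective space of $\mb{A}_\nu$ maps isomorphically to the moduli space of semistable bundles of degree $c$}. Such a class has height $1$, by comparison of dimensions. We fix one, and write $\mb{A} = \mb{A}_\nu$ and $s = s_\nu$.

\begin{prop} \label{prop:chi}
There is a morphism $\chi \colon \bun_G/E \to \mb{A}/\mb{G}_m$ with $\chi \circ s = \mrm{id}$. Let $\Theta$ be the pullback of the line bundle of weight $1$.
\begin{enumerate}[(1)]
\item \label{itm:chi1} We have $\mc{D}_G \cong \Theta^{2g}$ on $\bun_G$.
\item \label{itm:chi2} The points of $\chi^{-1}(0)$ are the unstable bundles. If $\xi$ is semistable, then the set of Jordan-H\"older factors of $\ad \xi$ depends only on $\chi(\xi)$.
\item \label{itm:chi3} For every class $\nu'$ of height $1$, the morphism $\chi \circ s_{\nu'}$ is an isomorphism. In particular, the stratum of $\nu'$ is an open substack of $\chi^{-1}(0)$.
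\item \label{itm:chi4} The bundles parametrised by $\mb{A} \setminus \{0\}$ are regular.
\end{enumerate}
\end{prop}
\begin{proof}
If $p > 0$, lift $E$ to the ring $\mc{W}$ of Witt vectors of $k$; otherwise let $\mc{W} = k$. The morphism $s$ is defined and smooth over $\mc{W}$. The complement of its image has codimension at least $2$, by Lemma \ref{lem:regular} and because the class of height $1$ is unique when $r = 0$. By the theorem of Friedman and Morgan, applied to the generic fibre, $s$ induces an isomorphism on fields of rational functions.

We claim that pullback along $s$ is a bijection on prime divisors. If $r = 0$, the source has only the origin and the special fibre as prime divisors, and the claim is clear. If $r > 0$, the prime divisors of the source define pairwise distinct nontrivial valuations of the function field. So each one lies over a prime divisor of the target, and no two lie over the same one. Pullbacks are reduced since $s$ is smooth, and the claim follows.

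Let $x_0, \ldots, x_r$ be homogeneous coordinates on $\mb{A}$. Let $\Theta$ be the line bundle of the divisor that pulls back to $\{x_0 = 0\}$. By the claim, the rational function $x_a/x_0^{g_a}$ is a section of $\Theta^{g_a}$. These sections define $\chi$, and we restrict it to $k$. Since $\chi \circ s = \mrm{id}$, the morphism $s$ is an isomorphism on rational functions over $k$ too, so the claim also holds over $k$. Thus every translation invariant effective divisor on $\bun_G$ is cut out by a homogeneous polynomial in $\chi$.

For $\mc{L} \in \mrm{Pic}^0(E)$, the locus where $H^0(E, \ad \xi \otimes \mc{L}) \neq 0$ is translation invariant. It is the zero locus of a section of $\det R\Gamma(\ad \xi \otimes \mc{L})^{-1} \cong \mc{D}_G$. It contains a semistable $\xi$ exactly when $\mc{L}^{-1}$ is a Jordan-H\"older factor of $\ad \xi$. This proves the second part of \eqref{itm:chi2}, and shows that $\chi$ is nonzero on semistable bundles and that $\mc{D}_G$ is a power of $\Theta$.

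If $\xi$ has a reduction of slope $\mu'$ to a standard Levi subgroup $M$, then by Riemann-Roch a cocharacter $\gamma$ of $Z(M)/Z(G)$ acts on the fibre of $\mc{D}_G$ with weight $-\sum_{\alpha} \langle \alpha, \mu' \rangle \langle \alpha, \gamma \rangle$, the sum being over all roots. At the origin of $\mb{A}$ this weight is $2g$, which proves \eqref{itm:chi1}. At any unstable bundle some such weight is nonzero, so all sections of positive powers of $\Theta$ vanish there. This completes \eqref{itm:chi2}.

The same computation shows that $\Theta$ has weight $1$ at the origin of $\mb{A}_{\nu'}$. So $\chi \circ s_{\nu'}$ is given by a graded homomorphism of polynomial rings with the same Hilbert series. It is injective because $s_{\nu'}$ is dominant, so it is an isomorphism. This proves \eqref{itm:chi3}.

For \eqref{itm:chi4}, the stabiliser in $\bun_G/E$ of such a bundle $\xi$ acts with finite stabilisers on the fibre of $s$, so it has dimension at most $r + 1$. It surjects onto $E$ by translation invariance, so $\dim \Aut(\xi) \leq r$.
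\end{proof}

For simply connected $G$, the map constructed in \cite{Da19} also has $s$ as a section, so it agrees with ours. We record that, in the notation of the proof, $\gamma$ acts on the fibre of $\Theta$ with weight $-(\mu' \mmid \gamma)$, where
\begin{equation} \label{eq:form}
(\mu' \mmid \gamma) = \frac{1}{2g} \sum_\alpha \langle \alpha, \mu' \rangle \langle \alpha, \gamma \rangle.
\end{equation}
The number $(\mu' \mmid \varpi_j^\vee)$ is $\mu'_j$ times a constant that depends only on the length of $\alpha_j$. If $h(\nu^j) = 1$, then $(\nu^j \mmid \varpi_j^\vee) = 1$.

\subsection{Existence of slices} \label{subsection:existence}

From now on, $\mu$ is a class of height $2$, and $M \subseteq L$ is the Levi subgroup of type $J(\mu)$ unless stated otherwise. The torus $H$ acts on $\Theta$ through $\lambda = -(\mu \mmid -)$. By \eqref{eq:ranks} and \eqref{eq:form},
\begin{equation} \label{eq:weightsum}
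g\lambda = \sum_{\beta > 0} n_\beta \beta,
\end{equation}
which gives the column $\lambda$ of Table \ref{tab:main}.

\begin{proof}[Proof of Theorem \ref{thm:slices}]
We will construct $Z_0 \to \bun_L^{ss, \mu}$, with $Z_0$ as in the theorem and of dimension $e(\mu) - 1$. It will parametrise regular bundles, it will be flat over $\bun_L^{ss, \mu}/E$ (smooth if $p \neq 2, 3$), and $\Theta$ will be trivial on it.

Granting this, put $Z = \mrm{Ind}_L^G(Z_0)$. It has dimension $r + 3$ by Lemma \ref{lem:height}, and (1) and (2) hold. Line bundles on $Z/H$ are determined by their restrictions to $Z_0 \times BH$. So $\Theta$ is the line bundle given by the character $\lambda$, and we get the lift $\chi_Z$. The points of $Z_0$ are subregular, and they exhaust the subregular bundles of class $\mu$ up to translation by Lemma \ref{lem:regular}. The translates of a subregular bundle have codimension $r + 3$ in $\bun_G$, so by flatness they form an $H$-stable locus of dimension $0$ in $Z$. This locus lies in $Z_0$, which proves (3).

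\vspace{1ex}
\noindent {\it Kind I.} The smooth stack $\bun_L^{ss, \mu}/E$ has a single point, so any morphism from $Z_0 = \pt$ is flat.

\vspace{1ex}
\noindent {\it Kind II.} Here $t(\mu) = \{i, j\}$ and $\mu_i = \mu_j = 1/n$. So $\pi_1(L)$ is free, with basis given by $\alpha_i^\vee$ and the degree of slope $\mu$. Hence $\bun_L^{ss, \mu}$ is an $H$-gerbe over $Y_L^\mu$, and a coset $Z_0 \cong E$ of $\alpha_i^\vee(\mrm{Pic}^0(E))$ maps isomorphically to $Y_L^\mu/E$. By Tsen's theorem the gerbe has a section over $Z_0$, and this is smooth over $\bun_L^{ss, \mu}/E$. As $\lambda = (1, 1)$, twisting by an $H$-torsor makes $\Theta$ trivial.

\vspace{1ex}
\noindent {\it Kind III.} Write $t(\mu) = \{i\}$ and $J(\mu) = \{i, j\}$. Let $K$ be the simple factor of $L$ containing $\alpha_j$, in the isogeny form whose fundamental group is generated by the degree. Its invariant $r$ is $1$, and the other factors have $r = 0$. So $K$ has type $A$, $C_2$, $C_3$ or $D_5$. The corresponding space $\mb{A}_K$ has weights $(1, 2)$ in type $C_2$, and $(1, 1)$ otherwise.

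Let $j'$ be the node of a class of height $1$ for $K$, and let $L' \subseteq L$ have type $\{i, j'\}$. Take a semistable $L'$-bundle of slope $\mu'$, where $\mu'_i = \mu_i$ and $\mu'_{j'}$ is the least element of $\epsilon_{j'} + \mb{Z}$ greater than $\mu_{j'}$. Its parabolic induction to $L$ is $\mb{A}_K$. Dividing by the cocharacter $-\varpi_{j'}^\vee$ gives
\[ Z_0 = (\mb{A}_K \setminus \{0\})/\mb{G}_m \longrightarrow \bun_L^{ss, \mu}. \]
By Proposition \ref{prop:chi} for $K$, these bundles are regular, and only finitely many of them are translates of a given one. So $Z_0 \to \bun_L^{ss, \mu}/E$ is a morphism between smooth stacks of dimensions $1$ and $-1$ with fibres of dimension $2$, and is therefore flat.

We make $\Theta$ trivial by two operations, which do not change the family \'etale locally on $Z_0$. The first is twisting by an $H$-torsor, which changes $\Theta$ by an arbitrary $\lambda$th power. For the second, choose a general point $z_0 \in Z_0$ with local coordinate $t$. The family reduces to $M$ on an \'etale neighbourhood of $z_0$, and we reglue it over the punctured neighbourhood by $\varpi_j^\vee(t)^{\pm 1}$. This changes $\deg \Theta$ by $\pm(\mu \mmid \varpi_j^\vee) = \pm(\nu^j \mmid \varpi_j^\vee) = \pm 1$. These operations suffice if $\lambda = 1$ or $Z_0 = \mb{P}^1$. The one remaining case is $PSp_{2l}$ with $l$ odd. There $i = l - 2$ and $j' = l - 1$ are both short and $\mu'_{j'} = 2\mu'_i$. So $\Theta = \mc{O}(2\lambda)$, and the first operation suffices.

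\vspace{1ex}
\noindent {\it Smoothness in kinds I and III.} Let $p \neq 2, 3$, and lift the family locally to $\hat{L}$-bundles with constant determinant. Translations and twists by the central $\mb{G}_m$ act on $Y_{\hat{L}} \cong E^2$ through an integer matrix of determinant $\pm n\mu_i$, and $n\mu_i \leq 3$ in all cases. The orbit maps are thus \'etale, and it is enough to show that the family is smooth over a fibre of $\bun_{\hat{L}}^{ss} \to Y_{\hat{L}}$. In kind I this holds by Atiyah's theorem, as in Lemma \ref{lem:atiyah}.

In kind III, let $P' \subseteq L$ be the parabolic used in the induction. Then $\bun_{\hat{P}'}^{ss, \mu'}$ is smooth over $\bun_{\hat{L}}$, and $\mb{A}_K$ is a chart for the locus in it where the $\hat{L}'$-determinant is fixed. So we need, for each $z \neq 0$, a relative tangent vector $a \in H^0(E, \xi_z(\mf{l}/\mf{p}'))$ that moves this determinant. Grade $\mf{l}$ by the coefficient of $\alpha_{j'}$, and let $z_b \in H^1(E, \xi_{L'}(\mf{l}_{-b}))$ be the first nonzero component of $z$. Any $a \in H^0(E, \xi_{L'}(\mf{l}_b))$ is a relative tangent vector, and it moves the determinant by $\pm\varpi_{j'}([a, z_b]) \in H^1(E, \mc{O})$. The pairing $\varpi_{j'}([-, -])$ between $\mf{l}_b$ and $\mf{l}_{-b}$ is perfect, since its values on opposite root vectors are $\langle \varpi_{j'}, \alpha^\vee \rangle \in \{1, 2\}$. Serre duality now provides $a$.
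\end{proof}

In the rest of the paper, $Z$ is any slice obtained from this construction.

\section{Singularities} \label{section:singularities}

In this section we prove Theorem \ref{thm:singularities}. Since $Z \to \bun_G/E$ is flat, $X = \chi_Z^{-1}(0)$ has codimension $r + 1$ in $Z$, so it is a complete intersection surface. The $H$-action contracts $Z$ onto $Z_0 \subseteq X$, so all fibres of $\chi_Z$ have dimension $2$, and $\chi_Z$ is flat. We compute $\omega_X$ in \S\ref{subsection:canonical}, identify $X$ in \S\ref{subsection:surface}, and find the degrees in \S\ref{subsection:degrees}.

\subsection{The canonical bundle} \label{subsection:canonical}

When $Z_0$ is a curve, put $\tau = -\deg \omega_{Z_0}$. Thus $\tau$ is $0$, $2$ or $3/2$ for $E$, $\mb{P}^1$ or $\mb{P}(1, 2)$ respectively.

\begin{lem} \label{lem:canonical}
The $H$-equivariant line bundle $\omega_X$ has finite order. In kinds II and III, we have $\deg \mc{D}_L|_{Z_0} = 2\tau$ and $\sum_\beta \deg \mc{E}_\beta = -\tau$.
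\end{lem}
\begin{proof}
We first show that $\mc{D}_L \otimes \omega_{Z_0}^2$ has finite order on $Z_0$. In kinds I and II, $\mc{D}_L$ is pulled back from the stack of semistable $L/Z(L)$-bundles, which is the classifying stack of a finite group scheme. In kind III, the weight of $\mc{D}_L$ at the origin of $\mb{A}_K$ is twice the sum of the weights of $\mb{A}_K$, so $\mc{D}_L \cong \omega_{Z_0}^{-2}$. Neither of the two operations in \S\ref{subsection:existence} changes $\mc{D}_L$, because the roots of $L$ vanish on $\mu$.

The representations $\mf{g}_\beta$ and $\mf{g}_{-\beta}^\vee$ have the same composition factors. So Serre duality gives
\[ \Theta^{2g} \cong \mc{D}_G \cong \mc{D}_L \otimes \bigotimes_{\beta > 0} (\det \mc{E}_\beta)^2 \quad \text{on } Z_0 \times BH. \]
This proves the formula for the degrees. It also shows that $\omega_Z \otimes \Theta^g$ has finite order on $Z_0 \times BH$, hence on $Z/H$. Its restriction to $X$ is $\omega_X$ by adjunction.
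\end{proof}

\subsection{The unstable surface} \label{subsection:surface}

\begin{prop} \label{prop:surface}
In kinds I, II and III, the surface $X$ has the form given in parts (1), (2) and (3) of Theorem \ref{thm:singularities} respectively.
\end{prop}
\begin{proof}
In kind II, the functions of weight $(1, 1)$ on $Z$ form a vector bundle of rank $r + 1$ on $Z_0$. It is an extension of $\mc{E}_{(1,1)}^\vee$ by $\mc{E}_{(1,0)}^\vee \otimes \mc{E}_{(0,1)}^\vee$, so it has degree $0$ by Lemma \ref{lem:canonical}. The $r + 1$ components of $\chi_Z$ are sections of it. They are generically independent since $\dim X = 2$, so they are a basis at every point. Hence $X$ is cut out by all functions of weight $(1, 1)$, and it is the transversal union of $N_1 = \mc{E}_{(1,0)}$ and $N_2 = \mc{E}_{(0,1)}$.

If $G$ is $SL_2$ (resp.\ $PGL_2$), then $Z = \mrm{Ext}^1(\mc{O}, N)$ for a line bundle $N$ of degree $-4$ (resp.\ $-3$). An extension is unstable exactly when it splits over $\mc{O}(-x)$ for some $x \in E$. So $X$ is supported on the cone over the elliptic normal quartic (resp.\ cubic). As $X$ is cut out by two quadrics (resp.\ one cubic), it equals this cone.

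In the remaining cases $H = \mb{G}_m$, and $C = (X \setminus Z_0)/H$ is a proper tame Gorenstein stack of dimension $1$. By Lemma \ref{lem:canonical}, $\omega_C$ has finite order. By Lemma \ref{lem:component} below, $C$ has a generically reduced component whose normalisation $\tilde{C}$ has coarse space of genus $q \geq 1$. The degree of $\omega_{\tilde{C}}$ is a positive multiple of $2q - 2 + \sum_x (1 - 1/m_x) \geq 0$, where $m_x$ is the index of the generic stabiliser in the stabiliser at $x$. On the other hand, by duality, $\omega_{\tilde{C}}$ is the pullback of $\omega_C$ multiplied by the conductor ideal of $\tilde{C} \to C$. It follows that $q = 1$, that all $m_x = 1$, and that the conductor is trivial. Thus $\tilde{C}$ is a connected component of $C$, and it is a gerbe over a curve of genus $1$.

We claim that $C = \tilde{C}$. In kind I, this holds because the Cohen-Macaulay cone $X$ is connected in codimension $1$. In kind III, consider a fibre $X_z = \spec A$ of $X \to Z_0$ that has dimension $1$. By \eqref{eq:weightsum}, $A$ is a graded complete intersection whose generators and relations have the same total degree. Graded local duality gives exact sequences
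\begin{equation} \label{eq:localduality}
0 \longrightarrow A_a \longrightarrow H^0(C_z, \mc{O}(a)) \longrightarrow (A_{-a})^\vee \longrightarrow 0 \qquad (a \in \mb{Z}).
\end{equation}
Taking $a = 0$ shows that the coarse space of $C$ has degree $2$ over the generic point of $Z_0$. That of $\tilde{C}$ already has degree at least $2$. So any other component of $X$ lies in a fibre of $Z \to Z_0$. The union of these components would meet the component corresponding to $\tilde{C}$ in a finite nonempty subset of $Z_0$. This again contradicts local connectedness in codimension $1$, and the claim follows. Moreover, the degree is exactly $2$, so in both kinds the coarse space of $C$ is $E$ by Lemma \ref{lem:component}.

In particular $X$ is integral. In each row of Table \ref{tab:main}, the fibres of $Z \to Z_0$ have more coordinates of $H$-weight $1$ than $\mb{A}$ does. So $X$ has a nonzero rational function of weight $1$, the generic stabiliser of $C$ is trivial, and $C \cong E$. Put $N = \mc{O}_C(-1)$.

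In kind I, $X$ is Cohen-Macaulay and smooth away from the vertex. It is therefore normal, and equal to $\spec \bigoplus_{a \geq 0} H^0(E, N^{-a})$. In kind III, $\pi \colon C \to Z_0$ is finite, so $X \to Z_0$ has fibres of dimension $1$ and is flat. The map from the sheaf of functions of weight $a$ on $X$ to $\pi_* N^{-a}$ is a map of vector bundles, and for $a > 0$ it is an isomorphism on every fibre by \eqref{eq:localduality}.
\end{proof}

It remains to produce the component used above. As in \cite[\S 3.4]{Da20}, it comes from a space of parabolic reductions, but we need to understand this space only generically.

\begin{lem} \label{lem:component}
Assume that $\mu$ is of kind I or III and that $G$ is not of type $A_1$. Then $X$ has a generically reduced irreducible component $X_1$ with the following property. In kind I, $k(X_1)^H \cong k(E)$, and the determinant of the Harder-Narasimhan reduction is nonconstant on a dense open subset of $X_1$. In kind III, $X_1$ dominates $Z_0$, and there are inclusions $k(Z_0) \subseteq k(E) \subseteq k(X_1)^H$.
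\end{lem}
\begin{proof}
By Proposition \ref{prop:classification}, $\mu = \nu^i$, there is one other node $j$ with $\mu_j \geq \epsilon_j$, and $h(\nu^j) = 1$. Equality $\mu_j = \epsilon_j$ holds exactly in kind III. Let $Q$ be the standard parabolic of type $\{j\}$, and let $M'$ be the Levi factor of $L \cap Q$. Let $\mu''$ be the slope for $M'$ with $\mu''_i = \epsilon_i$ and $\mu''_j = \epsilon_j$. Consider
\[ C_0 = Z_0 \times_{\bun_L} \bun_{L \cap Q}^{ss, \mu''} \;\subseteq\; \tilde{X} = Z \times_{\bun_G} \bun_Q^{\nu^j}. \]
The torus $H$ acts on $\tilde{X}$ and fixes $C_0$ pointwise.

In kind I, we have $\langle \alpha_j, \mu'' \rangle < 0$, so the bundle associated to $\mf{l}/(\mf{l} \cap \mf{q})$ has positive slopes and no $H^1$. Thus $\bun_{L \cap Q}^{ss, \mu''} \to \bun_L^\mu$ is smooth. Its image is open and translation invariant, so it contains $Z_0$, and $C_0$ is nonempty. Lift to $\hat{L}$. Then $C_0 \times BZ(\hat{L})$ is open in a fibre of the map from the stack of $\hat{L} \cap \hat{Q}$-bundles to $Y_{\hat{L}}$. This map factors through the determinant map to $Y_{\hat{M}'}$, which is smooth with irreducible fibres since $[\hat{M}', \hat{M}']$ is simply connected. The fibres of $Y_{\hat{M}'} \to Y_{\hat{L}}$ are the cosets of $\alpha_j^\vee(\mrm{Pic}^0(E)) \cong E$. So we get a smooth morphism $C_0 \to E$ whose nonempty fibres are irreducible. Note that the determinant of the $Q$-bundle is nonconstant on $C_0$.

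In kind III, we have $\mu'' = \mu$, and $C_0$ is the pullback to $Z_0$ of the map $\psi$ of \eqref{eq:springer}, for $L$ or equivalently for $K$. Replace $C_0$ by an irreducible open subscheme on which $\psi$ is \'etale; again $\mf{l}/(\mf{l} \cap \mf{q})$ has no $H^1$ there. By the proof of Lemma \ref{lem:regular}, $C_0$ dominates the right hand term of \eqref{eq:springer} for $K$, which is a copy of $E$. The map $C_0 \to Z_0$ is given by the coarse quotient map of $K$. It factors rationally through this $E$, because the second map in \eqref{eq:springer} is generically a gerbe.

In both kinds, the obstruction space of $\tilde{X}$ at a point of $C_0$ is the cokernel of the map from the tangent space of $Z$ to $H^1(E, \xi(\mf{g}/\mf{q}))$. As a representation of $L \cap Q$, the space $\mf{g}/\mf{q}$ is the sum of $\mf{l}/(\mf{l} \cap \mf{q})$ and a quotient of $\bigoplus_{\beta > 0} \mf{g}_{-\beta}$. The first summand has no $H^1$, and $\bigoplus_\beta \mc{E}_\beta$ surjects onto $H^1$ of the second. So $\tilde{X}$ is smooth along $C_0$, of dimension $(r + 3) - \langle 2\rho, \nu^j \rangle = 2$.

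Since $\tilde{X} \to \bun_Q^{\nu^j}/E$ is flat, the preimage of $\bun_Q^{ss, \nu^j}$ is dense in $\tilde{X}$. It maps isomorphically onto an open substack of $X \setminus Z_0$, by Proposition \ref{prop:chi} \eqref{itm:chi3}. Hence the component of $\tilde{X}$ through $C_0$ is birational to a generically reduced component $X_1$ of $X$, and $H$ acts nontrivially on it. In particular $\dim C_0 = 1$, so in kind I the map $C_0 \to E$ is an open immersion. By the Bia\l{}ynicki-Birula decomposition, an invariant open subset of this component is a line bundle over $C_0$. So $k(X_1)^H = k(C_0)$, and the lemma follows.
\end{proof}

\subsection{Degrees} \label{subsection:degrees}

In kind II, let $\pi \colon E \sqcup E \to E$ be the trivial double cover and let $N = N_1 \sqcup N_2$. In both kinds II and III, define a bundle $\mc{V}$ of rank $2$ and a line bundle $\mc{J}$ on $Z_0$ by
\[ \mc{V}^\vee = \pi_* N^{-1}, \qquad \mc{J}^{-1} = \ker(\mrm{Sym}^2 \pi_* N^{-1} \to \pi_* N^{-2}). \]
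Then $X \subseteq \mc{V}$ is the zero locus of the resulting quadratic form $\phi \colon \mc{V} \to \mc{J}$. Where the double cover has equation $\theta^2 + a\theta + b = 0$, this form is $y^2 + axy + bx^2$. Put $\delta = \deg \mc{J}$. Since $\deg \pi_* N^{-a} = -a \deg N - \tau$, we have
\begin{equation} \label{eq:delta}
\deg N = \delta - 2\tau \quad \text{and} \quad \deg \mc{V} = \delta - \tau.
\end{equation}

\begin{prop} \label{prop:degrees}
The degree of $N$ is as stated in Table \ref{tab:main}.
\end{prop}
\begin{proof}
In kind I, by B\'ezout's theorem, $-\deg N$ is the product of the $H$-weights of $\mb{A}$ divided by the product of the weights of $Z$.

In the other kinds we use Grothendieck-Riemann-Roch. For a representation $V$ of $L/Z(G)$, the degree of $\det R\Gamma(E, \xi_L(V))^{-1}$ on $Z_0$ is $-\int_{Z_0 \times E} \mrm{ch}_2(\xi_L(V))$. This depends linearly on the trace form of $V$, that is, on the sum of the squares of its weights. The trace form is the sum of a form on the centre and of multiples of the Killing forms of the simple factors of $L$. Factors with $r = 0$ contribute nothing, as in the proof of Lemma \ref{lem:canonical}.

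In kind III, only $\mc{E}_1$ and $\mc{E}_2$ occur, and $\mc{V}$ is the kernel of a surjection from $\mc{E}_1$ to a trivial bundle. So $\deg \mc{E}_1 = \delta - \tau$, and $\deg \mc{E}_2 = -\delta$ by Lemma \ref{lem:canonical}. If $n_2 = 0$, then $\delta = 0$. Otherwise $G$ is of orthogonal or symplectic type, and the weights of $\mf{g}_1$ and $\mf{g}_2$ are those of $V \otimes W$ and of $\wedge^2 V$ or $\mrm{Sym}^2 V$. Here $\dim V = i$, and $W$ is the standard representation, of dimension $w$, of the orthogonal or symplectic part of $L$. Taking upper signs in the orthogonal case, we have $n_1 = w\mu_i$ and $n_2 = (i \mp 1)\mu_i$. On $K$, the trace form of $\mf{g}_1$ is $i/(w \mp 2)$ times the Killing form, and that of $\mf{g}_2$ is zero. On the centre, the trace form of $\mf{g}_b$ is proportional to $b^2 \dim \mf{g}_b$, hence to $b n_b$. So for some $u \in \mb{Q}$,
\[ \deg \mc{E}_1 = wu + \frac{2\tau i}{w \mp 2}, \qquad \deg \mc{E}_2 = 2(i \mp 1)u. \]
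The sum is $-\tau$, so $u = -\tau/(w \mp 2)$ and
\[ \delta = \frac{2\tau(i \mp 1)}{w \mp 2}. \]
With \eqref{eq:delta}, this gives the entries of the table.

In kind II, let $\gamma$ be the projection of $\alpha_i^\vee$ to $\mb{X}_*(H)_\mb{Q}$. The rational character $\beta$ of $L$ has Chern class numerically equal to
\[ \langle \beta, \mu \rangle [Z_0 \times \pt] + \langle \beta, \gamma \rangle \mc{P} + u(\beta)[\pt \times E], \]
where $u$ is linear and the Poincar\'e class $\mc{P}$ has square $-2$. So $\mc{E}_\beta$ has slope $\langle \beta, \gamma \rangle^2/\langle \beta, \mu \rangle - u(\beta)$. Let $(a, b)$ and $(x, y)$ be the values of $(\alpha_i, \alpha_j)$ on $\mu$ and on $\gamma$. Since $\delta = \deg \mc{E}_{(1,0)} + \deg \mc{E}_{(0,1)} = -\deg \mc{E}_{(1,1)}$, we get
\[ \delta + \frac{\delta}{r} = \frac{x^2}{a} + \frac{y^2}{b} - \frac{(x + y)^2}{a + b} = \frac{(xb - ya)^2}{ab(a + b)}. \]
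In type $A$, the blocks of $L$ have sizes $n', n, n''$ with $n' + n'' = rn$, and $(a, b, x, y) = (\frac{1}{nn'}, \frac{1}{nn''}, \frac1n + \frac{1}{n'}, -\frac1n)$. This gives $\delta = r + 1$. For $SO_{2l}$, we have $a = b = 1/(r + 1)$ and $x - y = 2$, which gives $\delta = 2r$.
\end{proof}

\section{Deformation theory} \label{section:deformations}

In this section we prove Theorem \ref{thm:deformations}. We compute $\Def$ in \S\ref{subsection:base}, prove that $\kappa$ is finite in \S\ref{subsection:finite}, and conclude in \S\ref{subsection:embedding}. Symmetries are discussed in \S\ref{subsection:symmetries}.

\subsection{The miniversal base} \label{subsection:base}

Write $T^a_+$ for the part of $H^a(X, \mb{T}_X)$ with weights in $\mb{Z}_{>0}\lambda$, where $\mb{T}_X$ is the tangent complex. If $T^1_+$ is finite dimensional and $T^2_+ = 0$, then there is a miniversal weighted deformation whose base is the affine space $\Def = T^1_+$ \cite[Proposition 4.2.4]{Da20}.

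The cohomology of the pullback of $\mb{T}_{Z_0}$ to $X$ has no positive weights. So weighted deformations of $X$ are the same as weighted deformations of $X$ over $Z_0$. These are given by sheaves of graded algebras on $Z_0$, whose graded pieces are unchanged by completion. In particular, the miniversal family is algebraic, and $Z$ is its pullback along $\kappa$ as a stack over $Z_0 \times \mb{A}$.

The following extends \cite[Lemmas 4.2.6 and 4.2.8]{Da20}; for hypersurface cones see also \cite{Hi04}. The dimensions turn out to be Euler characteristics, so they do not depend on $p$.

\begin{prop} \label{prop:base}
In every characteristic, $T^2_+ = 0$ and $T^1_+$ has the weights given in Table \ref{tab:main}.
\end{prop}
\begin{proof}
In kind I, write $X = \spec A$ and $d = -\deg N$. For $d = 1, 2, 3, 4$, the cone $X$ is a complete intersection of degrees $(6)$, $(4)$, $(3)$, $(2, 2)$ in variables of weights $(1, 2, 3)$, $(1, 1, 2)$, $(1, 1, 1)$, $(1, 1, 1, 1)$. So $T^2_+ = 0$. A derivation of $A$ lowering degrees by $b > 0$ is a section on $E$ of an extension of $T_E \otimes N^b$ by $N^b$, so it is zero. The Jacobian map is therefore injective in these degrees. If the equations have degrees $d_j$ and the variables have weights $w_i$, then the weight $b$ part of $H^1(X, \mb{T}_X)$ has dimension
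\[ \sum_j \dim A_{d_j - b} - \sum_i \dim A_{w_i - b}. \]
Since $\dim A_a = da$ for $a > 0$, the positive weights are $1^12^23^24^25^16^1$, $1^22^33^24^1$, $1^32^33^1$ and $1^42^2$ respectively. The multiples of $\lambda$ among them are as in the table.

In kinds II and III, grade by total weight. The pushforward of $\mb{T}_{X/Z_0}$ to $Z_0$ vanishes in weights above $2$. It is $\mc{J}[-1]$ in weight $2$, and in weight $1$ it is the complex
\[ \mc{V} \longrightarrow \mc{V}^\vee \otimes \mc{J} \]
given by the polar form of $\phi$. By Proposition \ref{prop:degrees}, $\delta$ is a nonnegative integer, and it is positive in kind II. So $H^1(\mc{J}) = 0$, and $h^0(\mc{J})$ is $\delta$ in kind II and $\delta + 1$ in kind III. This settles kind II, where $\lambda$ has total weight $2$.

In kind III, $\pi$ is separable, because a purely inseparable map preserves the genus. The determinant of the polar form is, up to sign, the discriminant of $\pi$. So the displayed map is injective, even if $p = 2$, and its cokernel $\mc{T}$ is a torsion sheaf. Hence $T^2_+ = 0$, and $h^0(\mc{T})$ is the difference of the Euler characteristics of the two bundles. On $\mb{P}(1, 2)$ the stabiliser $\mu_2$ acts trivially on $\mc{J}$, as $\delta$ is an integer, so the two bundles have the same correction term in the Riemann-Roch formula. In both cases \eqref{eq:delta} gives $h^0(\mc{T}) = 2\delta - 2\deg \mc{V} = 2\tau$. The positive weights are thus $1^{2\tau}2^{\delta + 1}$, and we again select the multiples of $\lambda$.
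\end{proof}

\subsection{Finiteness of the classifying map} \label{subsection:finite}

\begin{prop} \label{prop:finite}
If $b \in \mb{A}$ is nonzero, then $X_b = \chi_Z^{-1}(b)$ is not isomorphic to $X$ over $Z_0$. In particular, $\kappa^{-1}(0) = \{0\}$ as a set, and $\kappa$ is finite.
\end{prop}

Suppose for a contradiction that $X_b \cong X$. By Proposition \ref{prop:chi} \eqref{itm:chi2}, there is a finite set $\Sigma \subseteq \mrm{Pic}^0(E)$ with the following property. Whenever $\chi(\xi)$ is the class of $b$, every subquotient of $\ad \xi$ in the category of semistable bundles of degree $0$ has its determinant in $\Sigma$.

\begin{proof}[Proof in kinds II and III]
Let $\gamma$ be a nonzero cocharacter of the rank $2$ torus $Z(M)/Z(G)$ with $(\mu \mmid \gamma) = 0$. Let $\zeta$ be the sum of the roots that are positive on $\gamma$. It is a nonzero character of $M$.

For general $z \in Z_0$, the $L$-bundle at $z$ is induced from an $M$-bundle $\xi_y$, and for any such reduction $\gamma$ acts on the fibre $Z_z$. It acts trivially on $\Theta$ by \eqref{eq:form}, so it preserves $\chi_Z$. It therefore acts on the curve $(X_b)_z \cong X_z$, and fixes its unique singular point $x$. This means that $\gamma$ acts by automorphisms on the $P^-$-bundle $\xi_x$, lifting its action on the $L$-bundle.

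The part of $\xi_x(\mf{g})$ where $\gamma$ has positive weights is a direct summand, so it has degree $0$ and determinant in $\Sigma$. This determinant can be computed on the associated graded bundle $\xi_y(\mf{g})$, and equals $\zeta(y)$. Since it has degree $0$, it is unchanged when $y$ is translated. But the translates of the points $y$ that occur are dense in $Y_M^\mu$, because $Z_0 \to \bun_L^{ss, \mu}/E$ is dominant. So $\zeta \colon Y_M^\mu \to \mrm{Pic}^0(E)$ has finite image, which is impossible for $\zeta \neq 0$.
\end{proof}

In kind I, the idea is that of \cite[proof of Theorem 4.2.9]{Da20}: a crepant resolution cannot contract an elliptic curve. We work over a generic point, where we have a regular surface in every characteristic.

\begin{proof}[Proof in kind I]
Choose a smooth morphism $U \to \bun_L^{ss, \mu}$ from an irreducible variety on which $\Theta$ is trivial. Then $Z_U = \mrm{Ind}_L^G(U)$ is smooth over $\bun_G$, and it maps to $U \times \mb{A}$. Let $O \subseteq \mb{A}$ be the orbit of $b$, let $F$ be the function field of $U \times O$, and let $X'$ be the fibre of $Z_U$ over $\spec F$. Any two geometric points of $\bun_L^{ss, \mu}$ over the same field differ by a translation, so $X'_{\bar{F}} \cong X_{\bar{F}}$.

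Now use \eqref{eq:springer} for $G$ itself, with slope $0$. The map $\chi$ is constant on each $\mc{F}_y$, as all its points specialise to one. Only finitely many $\mc{F}_y$ lie over the class of $b$. Indeed, the determinants of the graded pieces of $\xi_y(\mf{g})$ must lie in $\Sigma$, and they determine $y$ up to finite ambiguity. For these $y$, the varieties $Z_U \times_{\bun_G} \mc{F}_y$ are smooth over $k$, of dimension $\dim U + 3$. They are proper over the preimage of $U \times O$ in $Z_U$, and together they cover it. Passing to the generic point of $U \times O$ and choosing a component, we obtain a surface $S$ over $F$ with a proper surjection $S \to X'$. It is a localisation of a smooth $k$-variety, so it is regular.

The relative canonical bundle of $\mc{F}_y \to \bun_G$ is $\det R\Gamma(E, \xi_R(\mf{g}/\mf{r}))^{-1}$. It depends only on the Levi bundle, so it is pulled back from $B\Aut(\xi_y)$. The connected centre of the Levi subgroup acts trivially on it, as all slopes are zero, so it has finite order. Since $X'$ is affine, every complete integral curve $\Gamma \subseteq S$ is contracted in $Z_U$. Therefore $\omega_S \cdot \Gamma = 0$ and $\Gamma^2 < 0$. By adjunction $\deg \omega_\Gamma < 0$, so $H^1(\Gamma, \mc{O}) = 0$, and all reduced components of $\Gamma_{\bar{F}}$ are rational. This remains true after a finite separable extension of $F$.

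On the other hand, projection from the vertex gives a rational map from $X'_{\bar{F}}$ to $E$. After a finite separable extension of $F$, we may assume that it is defined over a purely inseparable extension. Composing with a power $E \to E'$ of Frobenius then gives a rational map $X' \dashrightarrow E'$ defined over $F$. The closure of its graph contains the product of the vertex with $E'$. The composite $S \dashrightarrow E'$ is a morphism, by Weil's extension theorem for maps from smooth varieties to abelian varieties. By properness, $S$ surjects onto the closure of the graph. So some complete curve in $S$ dominates $E'_F$, which is a contradiction.
\end{proof}

\subsection{Miniversality and the embedding} \label{subsection:embedding}

\begin{proof}[Proof of Theorem \ref{thm:deformations}]
The description of $\Def$ is Proposition \ref{prop:base}. Suppose that $G$ is simply connected, of type $A$, or $PSp_{2l}$ with $l$ odd. Then $\mb{A}$ and $\Def$ have the same weights. The finite morphism $\kappa$ is thus dominant, and $\kappa^*$ is an injection of graded rings with the same Hilbert series. So $\kappa$ is an isomorphism.

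In all other cases $\dim \mb{A} < \dim T^1_+$, so $\chi_Z$ is not versal. To see that the graded morphism $\kappa$ is a closed immersion, it is enough to show that its differential at $0$ is injective. Write $\kappa_a \colon \mb{A}_a \to \Def_a$ for the weight $a$ part of this differential. For $SO_{2l}$ and $PSO_{2l}$ there is a single weight, so $\kappa$ is linear, and injective by Proposition \ref{prop:finite}.

In the remaining cases all weights are at most $3$. For $a \geq 2$, the restriction of $\kappa$ to $\mb{A}_a$ is therefore $\kappa_a$, which must be injective. For $\kappa_1$, the groups $SO_{2l+1}$ and $E_7^{ad}$ are treated in Lemmas \ref{lem:oddorthogonal} and \ref{lem:e7} below. For the other groups, the weights are at most $2$ and $\dim \mb{A}_2 = \dim \Def_2$, so $\kappa_2$ is bijective. If $\kappa_1(v) = 0$, then $\kappa(v) = \kappa_2(v')$ for some $v' \in \mb{A}_2$. Thus $\kappa(v - v') = 0$, and $v = 0$ by Proposition \ref{prop:finite}.
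\end{proof}

\begin{lem} \label{lem:oddorthogonal}
For $G = SO_{2l+1}$, the map $\kappa_1$ is injective.
\end{lem}
\begin{proof}
Otherwise $\kappa_1 = 0$, and $\kappa$ takes values in $\Def_2 = H^0(\mc{J})$. Then $Z \subseteq \mc{V} \times \mb{A}$ has an equation
\[ \phi(v) = f_0 x_0^2 + f_1 x_1 + \cdots + f_r x_r, \qquad f_a \in H^0(\mb{P}^1, \mc{O}(4r - 4)), \]
and the $f_a$ are linearly independent by Proposition \ref{prop:finite}. For generic $z \in Z_0$, the critical scheme of $Z_z \to \mb{A}$ maps isomorphically onto the $\mb{G}_m$-invariant hypersurface where the right hand side vanishes.

Here $L = GL_{l-1} \times PGL_2$, $K = SL_2$ and $Z_0 = E/\pm 1$. Let $\mc{L}$ be the generic line bundle of degree $0$, defined over $F = k(E)$. Geometrically, the generic $L$-bundle consists of a constant $GL_{l-1}$-bundle and $\mb{P}(\mc{L} \oplus \mc{L}^{-1}) = \mb{P}(\mc{L}^2 \oplus \mc{O})$. It is defined over the subfield $[2]^*F$, and so is the hypersurface above. The ratios of the $f_a$ therefore lie in $F^{\pm 1} \cap [2]^*F = ([2]^*F)^{\pm 1}$, which has index $4$ in $F^{\pm 1} = k(Z_0)$.

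Thus $(f_0 : \cdots : f_r) \colon \mb{P}^1 \to \mb{P}^r$ factors through a map of degree $4$. Its image spans $\mb{P}^r$, so the pullback of $\mc{O}(1)$ has degree at least $4r$. But this degree is at most $4r - 4$.
\end{proof}

\begin{lem} \label{lem:e7}
For $G = E_7^{ad}$, the map $\kappa_1$ is injective.
\end{lem}
\begin{proof}
We first construct a symmetry. The general $G$-bundle is induced from one of the bundles $\xi_y$ of \S\ref{subsection:semistable}, of slope $0$. Pullback along $[-1] \colon E \to E$ and conjugation by the element $-1$ of the Weyl group both send $\xi_y$ to $\xi_{-y}$. So $[-1]^*$ fixes the general $G$-bundle, and hence all rational functions and divisors on $\bun_G/E$. By the construction of $\chi$, it commutes with $\chi$.

After a translation, we may assume that $[-1]^*\xi_L \cong \xi_L$. Then $[-1]^*$, composed with a suitable element of $H$, gives an $H$-equivariant automorphism $\iota$ of $Z$ over $\mb{A}$. It is nontrivial on $X$. Indeed, the determinant of the Harder-Narasimhan reduction is a nonconstant rational map $X \dashrightarrow \mrm{Pic}^1(E)$ by Lemma \ref{lem:component}, and it intertwines $\iota$ with $[-1]^*$.

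Now suppose that $\kappa_1(v) = 0$ with $v \neq 0$. Let $\mb{A}' = kv \oplus \mb{A}_2 \oplus \mb{A}_3$, with coordinates $t, u_1, u_2, w$. Write $X$ as a cubic cone $\{f = 0\} \subseteq \mb{A}^3$. Since $\kappa(\mb{A}') \subseteq \Def_2 \oplus \Def_3$, the restriction of $Z$ to $\mb{A}'$ has an equation
\[ f(x) + t^2\ell_0(x) + u_1\ell_1(x) + u_2\ell_2(x) + w + \sigma(t, u_1, u_2) = 0 \]
after rescaling $w$. The linear forms $\ell_0, \ell_1, \ell_2$ are independent by Proposition \ref{prop:finite}. On this restriction, $\iota$ has the form $x \mapsto Ax + tx'$, for a matrix $A$ and a vector $x'$. It multiplies the equation by a scalar, which is $1$ by the coefficient of $w$. The terms linear in $t$ and quadratic in $x$ show that the derivative of $f$ in the direction $x'$ is zero. There are no derivations of negative degree, by the proof of Proposition \ref{prop:base}, so $x' = 0$. Then $\ell_a \circ A = \ell_a$ for all $a$, so $A = 1$. Hence $\iota$ is trivial on $X$, a contradiction.
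\end{proof}

\subsection{Symmetries} \label{subsection:symmetries}

We finish by showing that the failure of versality is not in general explained by a symmetry group.

\begin{prop} \label{prop:symmetries}
Let $G = HSpin_{2l}$ with $l \geq 6$ and $l \equiv 2 \pmod 4$. Assume that $p \neq 2$ and that the only automorphisms of the elliptic curve $E$ are $\pm 1$. Then every $H$-equivariant automorphism of $Z$ over $\mb{A}$ acts trivially on $T^1_+$. Consequently, for any group $\Gamma$ of such automorphisms, $\chi_Z$ is not versal among weighted deformations preserving $\Gamma$.
\end{prop}
\begin{proof}
Such an automorphism $\iota$ fixes the image of the differential of $\kappa$ pointwise. By Theorem \ref{thm:deformations}, this image is the sum of $H^0(\mc{J})$ and a hyperplane in
\[ H^0(\mc{T}) = \bigoplus_x N_x^{-1} \otimes \mc{J}_{\pi(x)}, \]
where $x$ runs over the four ramification points of $\pi$. By the assumption on $E$, a nontrivial automorphism of $\mb{P}^1$ preserving the branch locus permutes it without fixed points. In that case the invariants in $H^0(\mc{T})$ would have dimension at most $2$. So $\iota$ is trivial on $Z_0$, and hence on $\mc{J}$.

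On $E$, it is therefore either the identity or the covering involution. In the first case it acts on $N$ by a scalar. In the second case it acts on the four fibres $N_x$ by $\pm a$ for some scalar $a$, and each sign occurs with multiplicity congruent to $\deg N$ modulo $2$. Since $r = l/2$ is odd, $\deg N$ is even. In neither case can an eigenspace in $H^0(\mc{T})$ have dimension $3$, so $\iota$ acts trivially.

Finally, $T^0_+ = 0$ by the proof of Proposition \ref{prop:base}. So $\Gamma$ lifts uniquely to every first order weighted deformation of $X$, including those that are not induced from $\chi_Z$.
\end{proof}

\end{document}
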